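\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The spectral gap for beta-maps]{Nowhere differentiability of the spectral gap and distribution of non-leading eigenvalues for beta-maps}
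\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cL_\be$ be the Perron-Frobenius operator of the map $x\mapsto\be x$ (mod $1$), acting on functions of bounded variation, and let $M(\be)$ be the largest modulus of a spectral value other than $1$. We prove the conjecture of Flatto, Lagarias and Poonen that $M$ is nowhere differentiable: it has no finite one-sided derivative at any $\be>1$. We also find the exact left and right H\"older exponents of every non-leading eigenvalue, with no assumption on the orbit of $1$. Finally, we show that for all $\be$ outside a set of Hausdorff dimension zero the number of eigenvalues of modulus greater than $e^t/\be$ is of order $1/t$ as $t\to0$, and that the eigenvalues accumulate at every point of the circle of radius $1/\be$. These results strengthen Suzuki's theorems on the regularity and on the generic existence of non-leading eigenvalues.
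\end{abstract}

\maketitle

\section{Introduction}

The statistical behavior of a piecewise expanding map of the interval is governed by the spectrum of its Perron-Frobenius operator. On functions of bounded variation this operator is quasi-compact, and its eigenvalue $1$ gives the absolutely continuous invariant measures (see \cite{Ho-Ke}, \cite{La-Yo}). For a mixing map, the other eigenvalues of modulus greater than the essential spectral radius are called non-leading. If there are any, the largest of them determine the rate of decay of correlations. Markov maps with such eigenvalues were constructed, for example, in \cite{De-Fr-Se}. For a family of maps one would like to know how many non-leading eigenvalues there usually are and how they depend on the parameter.

We study these questions for the beta-maps $\tau_\be(x)=\be x$ (mod $1$), $\be>1$, whose Perron-Frobenius operators $\cL_\be$ have essential spectral radius $1/\be$. Let $\cE$ be the set of $\be$'s for which $\cL_\be$ has no non-leading eigenvalue. Let $M(\be)$ be the largest modulus of a non-leading eigenvalue if $\be\notin\cE$, and put $M(\be)=1/\be$ if $\be\in\cE$. Working with zeta functions, Flatto, Lagarias and Poonen \cite{Fl-La-Po} proved that $M$ is continuous and that $\cE$ is closed, totally disconnected and infinite in each interval $[n,n+1)$. They conjectured that $M$ is nowhere differentiable.

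The closest work to ours is that of Suzuki \cite{Su}. He showed that for each $N$ the parameters with at least $N$ non-leading eigenvalues form an open and dense set. For a non-leading eigenvalue $\la_0$ of $\cL_{\be_0}$ with multiplicity $k$, he proved that its continuation is not H\"older continuous from the left at $\be_0$ with any exponent greater than
\begin{equation}\label{exponent}
\frac1k\cdot\frac{\log|\be_0\la_0|}{\log\be_0}.
\end{equation}
He also proved H\"older continuity under assumptions on how fast the orbit of $1$ approaches $0$ and $1$, with exponents which depend on these rates. His method is related to that of Carminati and Tiozzo \cite{Ca-Ti}. As he points out in \cite[Remarks 3.3 and 3.6]{Su}, these results leave open both the conjecture and the optimal exponent from the right. More recently, Cornean, Herbst and S{\o}rensen \cite{Co-He-So} described the spectrum and the eigenfunctionals in detail for a fixed $\be$ whose expansion of $1$ is finite.

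Our first group of results concerns regularity. We show that \eqref{exponent} is the exact pointwise H\"older exponent, from each side and for every $\be_0$ (Theorem \ref{main eig}). We then prove the conjecture of Flatto, Lagarias and Poonen (Theorem \ref{main M} and Corollary \ref{FLP}). Three difficulties arise in passing from one eigenvalue to $M$: an eigenvalue may move along a circle, several eigenvalues may compete for the maximum, and at a point of $\cE$ there is no eigenvalue to perturb. The first two are handled by changing finitely many digits of the expansion of $1$ independently of each other. The third requires a quantitative existence theorem for eigenvalues.

Our second group of results provides such a theorem. Outside a set of $\be$'s of Hausdorff dimension zero, the eigenvalues of $\cL_\be$ satisfy
\[
\#\{\la\ ;\ |\be\la|>e^t\}\asymp\frac1t,\qquad
\sum_{|\be\la|>e^t}\log|\be\la|=\frac12\log\frac1t+O(1)
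\]
as $t\to0$, and their arguments, weighted by $\log|\be\la|$, are equidistributed (Theorem \ref{main count}). The parameters with only finitely many non-leading eigenvalues form a set of packing dimension zero (Theorem \ref{main box}). Both results come from a counting estimate for power series with bounded integer coefficients (Proposition \ref{counting}). Its proof uses Szeg\H{o}'s prediction by outer functions and the fact that an integer is determined by a good enough prediction. For stationary processes this combination appears in the work of Borichev, Sodin and Weiss \cite{Bo-So-We}.

Section 2 collects the necessary facts on digits, eigenvalues and cylinders of parameters. Section 3 treats the distribution of non-leading eigenvalues, and Section 4 their regularity and that of $M$. In the Appendix we give a much stronger covering estimate for $\cE$.

\section{Preliminaries}

This section fixes the notation and recalls the description of eigenvalues as zeros of a power series. That description, Theorem \ref{zeros}, is the only result on beta-maps which our proofs take from the literature. Zeros and eigenvalues are always counted with multiplicity. We write $X\asymp Y$ if $X/Y$ lies between two positive constants.

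\subsection{The expansion of $1$}
For $\be>1$ let $\tau_\be(x)=\be x-[\be x]$, $x\in[0,1]$, where $[\,\cdot\,]$ is the integer part. We put
\[
x_n(\be)=\tau_\be^n(1)\quad(n\geq0),\qquad a_n(\be)=[\be x_{n-1}(\be)]\quad(n\geq1),
\]
and call the $a_n(\be)$ the digits of $\be$. They satisfy $0\leq a_n(\be)\leq\be$, $a_1(\be)\geq1$ and $\sum_{n\geq1}a_n(\be)\be^{-n}=1$. The number $\be$ is \emph{simple} if $x_p(\be)=0$ for some $p$. The least such $p$ is denoted by $L(\be)$; it is the position of the last non-zero digit. Since $x_n=\be x_{n-1}-a_n$, we have
\begin{equation}\label{f}
f_\be(z):=1-\sum_{n=1}^\infty a_n(\be)z^n=(1-\be z)\sum_{n=0}^\infty x_n(\be)z^n\qquad(|z|<1).
\end{equation}

Suppose that $\be<\be'$ have the same first $n$ digits. Induction gives
\[
x_n(\be')-x_n(\be)=(\be'-\be)\sum_{j=0}^{n-1}\be^{n-1-j}x_j(\be'),
\]
and therefore
\begin{equation}\label{expand}
\be^{n-1}(\be'-\be)\leq x_n(\be')-x_n(\be)\leq\frac{\be^n}{\be-1}(\be'-\be).
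\end{equation}
In particular, for $b>1$ the parameters in $[b,\infty)$ with prescribed first $n$ digits form a set of diameter at most $b^{1-n}$.

\subsection{Perron-Frobenius operators and zeta functions}
The operator
\[
\cL_\be g(x)=\frac1\be\sum_{\tau_\be(y)=x}g(y)
\]
acts on the functions of bounded variation on $[0,1]$. The next statement combines a theorem of Baladi and Keller \cite{Ba-Ke} with the formula for the zeta function of $\tau_\be$ in \cite{Fl-La-Po} and \cite{Ta}.

\begin{theorem}[Theorem 2.6 in \cite{Su}]\label{zeros}
Let $1/\be<|\la|\leq1$. Then $\la$ is an isolated eigenvalue of $\cL_\be$ of algebraic multiplicity $k$ exactly when $1/(\be\la)$ is a zero of $f_\be$ of order $k$.
\end{theorem}

The digits are non-negative and $a_1(\be)>0$. Hence $1/\be$ is a simple zero of $f_\be$, it is the only positive zero, and it is the only zero in $|z|\leq1/\be$. We call the other zeros in $|z|<1$ \emph{non-trivial}; they correspond to the non-leading eigenvalues. Let $m(\be)$ be the least modulus of a non-trivial zero, with $m(\be)=1$ if there is none. This is the function considered in \cite{Fl-La-Po}, and
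\begin{equation}\label{Mm}
M(\be)=\frac1{\be\,m(\be)},\qquad \cE=\{\be>1\ ;\ m(\be)=1\}.
\end{equation}
A non-leading eigenvalue of modulus $M(\be)$ is called \emph{sub-leading}.

\subsection{Cylinders in the parameter space}
Let $S_n$ be the set of simple $\be$'s with $L(\be)\leq n$. It contains all integers greater than $1$. It is finite in each bounded interval, because its elements are determined by their first $n$ digits. A \emph{cylinder of order $n$} is an interval $[\ga,\ga')$ whose endpoints are consecutive elements of $S_n$. We call it \emph{full} if $L(\ga')=n$.

The following lemma is essentially known; see Parry \cite{Pa}, Schmeling \cite{Sc} and Li, Persson, Wang and Wu \cite{Li-Pe-Wa-Wu}, and see \cite{Bu-Wa} for the analogue of (4) with a fixed base. We include a proof of the form we need.

\begin{lemma}\label{cyl}
Let $[\ga,\ga')$ be a cylinder of order $n$ and let $p=L(\ga')$.

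(1) The first $n$ digits are constant on $[\ga,\ga')$, the function $x_n$ is continuous there, $x_n(\ga)=0$, and $\ga'-\ga\leq\ga^{1-n}$.

(2) For $\be\in[\ga,\ga')$ we have $f_{\ga'}(z)\equiv(1-z^p)f_\be(z)\pmod{z^{n+1}}$.

(3) If the cylinder is full, then $x_n(\be)\to1$ as $\be\nearrow\ga'$, and $\ga'-\ga\geq(\ga-1)\ga^{-n}$.

(4) If the cylinder is not full, then $L(\ga)>L(\ga')$. Among any $n$ consecutive cylinders of order $n$, at least one is full.
\end{lemma}

\begin{proof}
Let $1\leq j\leq n$ and suppose that $a_1,\dots,a_{j-1}$ are constant on $[\ga,\ga')$. Then $\be x_{j-1}(\be)$ is continuous there, and it is strictly increasing by \eqref{expand}. It is not an integer at any interior point, since such a point would lie in $S_n$. Hence $a_j$ is constant too. With \eqref{expand} this proves (1).

For $0\leq j\leq n$ put $y_j=\lim_{\be\nearrow\ga'}x_j(\be)\in(0,1]$. Since $y_j=\ga'y_{j-1}-a_j(\ga)$, the number $y_j$ is the representative in $(0,1]$ of $\ga'y_{j-1}$ modulo $1$. It follows that $y_j=x_j(\ga')$ for $j<p$ and that $y_p=1=y_0$. Thus $a_1(\ga)\dots a_n(\ga)$ is the beginning of the periodic sequence which repeats the word
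\[
a_1(\ga')\dots a_{p-1}(\ga')\,(a_p(\ga')-1).
\]
The generating function of this sequence is $(1-f_{\ga'}(z)-z^p)/(1-z^p)$, which gives (2). If $p=n$, then $y_n=1$, and (3) follows from \eqref{expand}.

If $p<n$, then $a_{p+1}(\ga)=a_1(\ga)\geq1$, so $L(\ga)>p$. If $n$ consecutive cylinders were all non-full, $L$ would take $n$ distinct values in $\{1,\dots,n-1\}$ at their right endpoints. This is impossible, and (4) follows.
\end{proof}

The argument for (1) also shows that the first $n$ digits are constant on $(1,\min S_n)$. By \eqref{expand}, it follows that $\min S_n\to1$. So the cylinders of order $n$ cover any given compact subset of $(1,\infty)$ when $n$ is large, and the simple numbers are dense.

\section{Distribution of non-leading eigenvalues}

Here we count the eigenvalues near the circle of radius $1/\be$. For $t>0$ let $\Sigma_\be(t)$ be the finite collection of eigenvalues $\la$ of $\cL_\be$ with $|\be\la|>e^t$, repeated according to multiplicity.

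\begin{theorem}\label{main count}
There is a set $\cX\subset(1,\infty)$ of Hausdorff dimension zero such that for each $\be\notin\cX$ the following hold as $t\searrow0$, with constants depending on $\be$ (and on $j$ in (3)).

(1) $\#\Sigma_\be(t)\asymp1/t$.

(2) $\displaystyle\sum_{\la\in\Sigma_\be(t)}\log|\be\la|=\frac12\log\frac1t+O(1)$.

(3) $\displaystyle\sum_{\la\in\Sigma_\be(t)}\Bigl(\frac{\la}{|\la|}\Bigr)^j\log|\be\la|=O(1)$ for every integer $j\neq0$.

In particular, every point of the circle $|\la|=1/\be$ is a limit of non-leading eigenvalues of $\cL_\be$.
\end{theorem}

\begin{theorem}\label{main box}
Let $N\geq0$ and $1<b<B$. The set of $\be\in[b,B]$ for which $\cL_\be$ has at most $N$ non-leading eigenvalues has upper box dimension zero. Hence the set of all $\be>1$ for which $\cL_\be$ has finitely many non-leading eigenvalues has packing dimension zero.
\end{theorem}

For $A\geq1$ let $\cF_A$ be the set of power series $f(z)=1+\sum_{i\geq1}c_iz^i$ with integer coefficients $|c_i|\leq A$. Let $d\sigma=d\theta/2\pi$ on the circle. For $0<r<1$, Jensen's formula reads
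\begin{equation}\label{jensen}
H_f(r):=\int\log|f(re^{i\theta})|\,d\sigma=\sum_{f(z)=0,\ |z|<r}\log\frac r{|z|}.
\end{equation}
Parseval's identity and the concavity of the logarithm give
\begin{equation}\label{upper}
\int|f(re^{i\theta})|^2d\sigma\leq\frac{A^2}{1-r},\qquad H_f(r)\leq\frac12\log\frac1{1-r}+\log A.
\end{equation}
The key to both theorems is that few series fall short of this bound by a large constant.

\begin{proposition}\label{counting}
For $A\geq1$ and $\eta>0$ there is $K>0$ with the following property. For all large $n$, at most $e^{\eta n}$ words $(c_1,\dots,c_n)$ occur as the initial coefficients of a series $f\in\cF_A$ with
\begin{equation}\label{deficit}
H_f(1-1/n)\leq\tfrac12\log n-K.
\end{equation}
\end{proposition}

\begin{proof}
Let $T$ be a large integer and let $\vep\in(0,1)$ be small; they will be chosen in this order at the end. Put $K=41(1+T/\vep)$. Let $n\geq2$ and $r=1-1/n$, and let $f\in\cF_A$ satisfy \eqref{deficit}.

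\emph{Step 1: a weight.} Put $F(z)=n^{-1/2}f(rz)$ and $v(\theta)=\log|F(e^{i\theta})|$, and let $v^\pm\geq0$ be the positive and negative parts of $v$. By \eqref{upper} and \eqref{deficit},
\[
\int e^{2v^+}d\sigma\leq1+A^2,\qquad\int v^-d\sigma\geq K.
\]
Divide the circle into $n$ equal arcs $I_1,\dots,I_n$ and set
\[
h_j=\Bigl[\frac n{41}\int_{I_j}v^-d\sigma\Bigr].
\]
Then $\sum_jh_j\geq n(K/41-1)=nT/\vep$. For $|\theta|\leq2\pi/n$ the Poisson kernel satisfies
\[
P_r(\theta)=\frac{1-r^2}{(1-r)^2+4r\sin^2(\theta/2)}\geq\frac{n}{1+4\pi^2}\geq\frac n{41}.
\]
Since $\log|F|$ is subharmonic, for $\theta\in I_j$ we obtain
\[
\log|F(re^{i\theta})|\leq(P_r*v)(\theta)\leq(P_r*v^+)(\theta)-h_j.
\]
By convexity, $e^{2h_j}|F(re^{i\theta})|^2\leq(P_r*e^{2v^+})(\theta)$ on $I_j$. Integration yields
\begin{equation}\label{weight}
\sum_{j=1}^ne^{2h_j}\int_{I_j}|f(r^2e^{i\theta})|^2d\sigma\leq(1+A^2)n.
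\end{equation}

\emph{Step 2: a sparse weight.} Let $p=\lceil\vep n\rceil$. The $p$ largest of the $h_j$ have sum at least $Tn$. We can therefore choose integers $0\leq w_j\leq h_j$, at most $p$ of them non-zero, with $\sum_jw_j=Tn$. As $f$ varies, the number of possible vectors $w=(w_1,\dots,w_n)$ is at most
\begin{equation}\label{count1}
\binom np\binom{Tn+p}{p}\leq\Bigl(\frac{e^2(T+1)}{\vep^2}\Bigr)^{\vep n+1}.
\end{equation}

\emph{Step 3: prediction.} Fix such a vector $w$ and consider the series $f$ to which it was assigned. The outer function
\[
W(z)=\exp\Biggl(\sum_{j=1}^nw_j\int_{I_j}\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\sigma\Biggr)
\]
is bounded in the unit disk, has boundary modulus $e^{w_j}$ almost everywhere on $I_j$, and satisfies $W(0)=e^T$. Write $W(z)f(r^2z)=\sum_{i\geq0}G_iz^i$. By \eqref{weight},
\[
\sum_{i\geq0}|G_i|^2\leq(1+A^2)n.
\]
For $i\geq1$ we have $G_i=e^Tr^{2i}(c_i-\xi_i)$, where the complex number $\xi_i$ depends only on $n$, $w$ and $c_1,\dots,c_{i-1}$. Call an index $1\leq i\leq n$ \emph{bad} if $c_i\neq[\re\xi_i+1/2]$. Since $r^{2n}\geq1/16$, a bad index has $|G_i|\geq e^T/32$. So there are at most $\vep'n$ bad indices, where $\vep'=1024(1+A^2)e^{-2T}$.

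The word $(c_1,\dots,c_n)$ can be recovered recursively from $w$, the set of bad indices and the coefficients at these indices. If $\vep'\leq1$, the number of words belonging to $w$ is therefore at most
\begin{equation}\label{count2}
\sum_{i\leq\vep'n}\binom ni(2A+1)^i\leq\Bigl(\frac{e(2A+1)}{\vep'}\Bigr)^{\vep'n}.
\end{equation}
Choose $T$ so large that $\vep'\leq1$ and \eqref{count2} is at most $e^{\eta n/2}$. Then choose $\vep$ so small that \eqref{count1} is at most $e^{\eta n/2}$ for all large $n$. The proposition follows.
\end{proof}

We write $H_\be$ for $H_{f_\be}$. Applying Proposition \ref{counting} with $A=B$ and using \eqref{expand}, we get the following.

\begin{corollary}\label{cover}
For $1<b<B$ and $\eta>0$ there is $K>0$ such that for all large $n$ the set
\[
Z_n=\{\be\in[b,B]\ ;\ H_\be(1-1/n)\leq\tfrac12\log n-K\}
\]
is covered by at most $e^{\eta n}$ intervals of length $b^{1-n}$.
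\end{corollary}

\begin{proof}[Proof of Theorem \ref{main box}]
If $\be\in[b,B]$ and $f_\be$ has at most $N$ non-trivial zeros, then $H_\be(r)\leq(N+1)\log B$ for all $r$ by \eqref{jensen}. So the set of these $\be$'s lies in $Z_n$ for all large $n$. Its upper box dimension is thus at most $\eta/\log b$, for every $\eta>0$. The second assertion follows by taking a countable union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main count}]
Define
\[
\cX=\Bigl\{\be>1\ ;\ \inf_{n\geq2}\bigl(H_\be(1-1/n)-\tfrac12\log n\bigr)=-\infty\Bigr\}.
\]
Each point of $\cX\cap[b,B]$ lies in infinitely many $Z_n$. The series $\sum_ne^{\eta n}b^{(1-n)s}$ converges for $s>\eta/\log b$, so the Hausdorff dimension of $\cX\cap[b,B]$ is at most $\eta/\log b$. As $\eta$, $b$ and $B$ are arbitrary, $\cX$ has dimension zero.

Let $\be\notin\cX$. Put $t_\la=\log|\be\la|$, $\nu(t)=\#\Sigma_\be(t)$ and $\Phi(t)=H_\be(e^{-t})$. By \eqref{jensen}, \eqref{upper} and the monotonicity of $H_\be$, there is $K_1>0$ such that
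\begin{equation}\label{Phi}
\Phi(t)=\sum_{\la\in\Sigma_\be(t)}(t_\la-t)=\int_t^\infty\nu(s)\,ds,\qquad\Bigl|\Phi(t)-\frac12\log\frac1t\Bigr|\leq K_1
\end{equation}
for $0<t\leq1$.

(1) Since $\nu$ is non-increasing, $t\nu(t)/2\leq\Phi(t/2)-\Phi(t)\leq2K_1+1$. With $Q=e^{4K_1+2}$ and $t\leq1/Q$, we also have $Qt\nu(t)\geq\Phi(t)-\Phi(Qt)\geq1$.

(2) The sum equals $\Phi(t)+t\nu(t)$, so the claim follows from (1) and \eqref{Phi}.

(3) By conjugation we may assume $j\geq1$. Let $r=e^{-t}$ and
\[
u(\theta)=\log|f_\be(re^{i\theta})|-\frac12\log\frac1{1-r}.
\]
We have $\int u^+d\sigma\leq\int e^{2u}d\sigma\leq\be^2$ by \eqref{upper}, and $\int u\,d\sigma=O(1)$ by \eqref{Phi}. Hence $\int|u|\,d\sigma=O(1)$. Let $b_j$ be the $j$th Taylor coefficient of $\log f_\be$ at $0$. The classical formula for the Fourier coefficients of $\log|f_\be|$ (see \cite{Ru-Ta}) states that
\begin{align*}
\int u(\theta)e^{-ij\theta}d\sigma
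&=\frac{b_jr^j}2+\frac1{2j}\sum_{f_\be(z)=0,\ |z|<r}\Bigl(\Bigl(\frac rz\Bigr)^j-\Bigl(\frac{\bar z}r\Bigr)^j\Bigr)\\
&=\frac{b_jr^j}2+\sum_{\la\in\Sigma_\be(t)}\Bigl(\frac\la{|\la|}\Bigr)^j\,\frac{\sinh(j(t_\la-t))}j.
\end{align*}
Thus the last sum is bounded. Since $t<t_\la\leq\log\be$, we have $j^{-1}\sinh(j(t_\la-t))=t_\la+O(t+t_\la^2)$. The total error is bounded, because $t\nu(t)=O(1)$ and $\sum_\la t_\la^2=\int_0^{\log\be}2s\nu(s)\,ds<\infty$. This proves (3).

By (2), (3) and Weyl's criterion, the points $\la/|\la|$, $\la\in\Sigma_\be(t)$, with weights $t_\la$ become equidistributed on the unit circle, while their total weight tends to infinity. So every open sector contains infinitely many non-leading eigenvalues. These can accumulate only on $|\la|=1/\be$, which gives the last assertion.
\end{proof}

\begin{remark}
The exceptional set in Theorem \ref{main count} cannot be taken countable. Indeed, (1) and (2) together imply $\be\notin\cX$. For fixed $r$ the function $\be\mapsto H_\be(r)$ is continuous, by \eqref{jensen} and the continuity of the zeros (see Lemma \ref{compare} below). For simple $\be$ the series $f_\be$ is a polynomial, so $H_\be$ is bounded and $\be\in\cX$. Therefore $\cX$ is a dense $G_\de$ set.
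\end{remark}

\section{Non-differentiability of the spectral gap}

Fix $\be_0>1$. For small $\de>0$ we write
\[
J^+=[\be_0,\be_0+\de],\qquad J^-=[\be_0-\de,\be_0],\qquad\ell=\log(1/\de).
\]
For a function $g$ defined near $\be_0$ we put
\[
\omega^\pm(g,\de)=\sup_{\be\in J^\pm}|g(\be)-g(\be_0)|.
\]
The right (left) H\"older exponent of $g$ at $\be_0$ is the supremum of the $a\geq0$ for which $\omega^+(g,\de)$ (respectively $\omega^-(g,\de)$) is $O(\de^a)$. All estimates in this section hold for both signs and for all sufficiently small $\de$. The letters $c$ and $C$ denote positive constants which may depend on $\be_0$ and on the eigenvalues of $\cL_{\be_0}$ under consideration, but not on $\de$ or $\be$.

\begin{theorem}\label{main eig}
Let $\la_0$ be a non-leading eigenvalue of $\cL_{\be_0}$ with multiplicity $k$, and put $\al=\log|\be_0\la_0|/\log\be_0$. For $\be$ near $\be_0$ choose an eigenvalue $\la(\be)$ of $\cL_\be$, in any way such that $\la(\be)\to\la(\be_0)=\la_0$ as $\be\to\be_0$. Then
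\[
c\,(\de/\ell)^{\al/k}\leq\omega^\pm(\la,\de)\leq C(\ell\de^\al)^{1/k}.
\]
In particular, the left and right H\"older exponents of $\la$ at $\be_0$ both equal $\al/k$.
\end{theorem}

\begin{theorem}\label{main M}
(1) Suppose that $\be_0\notin\cE$. Put $\al=\log(\be_0M(\be_0))/\log\be_0\in(0,1)$, and let $\kappa$ be the largest multiplicity of a sub-leading eigenvalue of $\cL_{\be_0}$. Then
\[
c\,(\de/\ell)^\al\leq\omega^\pm(M,\de)\leq C(\ell\de^\al)^{1/\kappa}.
\]
Unless $\kappa=2$ and $-M(\be_0)$ is the only double sub-leading eigenvalue, we also have $\omega^\pm(M,\de)\geq c\,\ell^{-2}\de^{\al/\kappa}$, so that the left and right H\"older exponents of $M$ at $\be_0$ both equal $\al/\kappa$.

(2) Suppose that $\be_0\in\cE$. Then
\[
\omega^\pm(M,\de)\geq c\,\frac{\log\ell}{\ell},
\]
so both H\"older exponents are $0$. If $\be_0$ is an integer, then $\omega^\pm(M,\de)\asymp(\log\ell)/\ell$.
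\end{theorem}

In every case $\omega^\pm(M,\de)/\de\to\infty$. In view of \eqref{Mm}, this settles the conjecture in \cite{Fl-La-Po}.

\begin{corollary}\label{FLP}
Neither $M$ nor $m$ has a finite left or right derivative at any point of $(1,\infty)$.
\end{corollary}

\begin{remark}
In the case excluded from the last sentence of Theorem \ref{main M} (1), we only show that the exponents lie in $[\al/2,\al]$. The reason is that a real double eigenvalue may split into a conjugate pair which moves almost tangentially to the circle. Corollary \ref{FLP} includes this case.
\end{remark}

We prepare four lemmas. By \eqref{expand} and Lemma \ref{cyl}, for large $i$ the cylinders of order $i$ cover $[\be_0-1/i,\be_0+1/i]$, and those meeting this interval have left endpoint $\ga=\be_0+O(1/i)$. For such $\ga$ we have $\ga^i\asymp\be_0^i$. Hence there is $C_0\geq1$ such that all these cylinders have length at most $C_0\be_0^{-i}$, and the full ones have length at least $C_0^{-1}\be_0^{-i}$.

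Let $n$ be the largest integer with $\de<C_0^{-1}\be_0^{-n}$, and let $N$ be the least positive integer with $(N+2)C_0\be_0^{-N}\leq\de$. Then
\begin{equation}\label{nN}
n\leq N,\qquad n\asymp N\asymp\ell,\qquad\be_0^{-n}\asymp\de,\qquad\be_0^{-N}\asymp\de/\ell.
\end{equation}

A parameter within $\de$ of $\be_0$ may share far fewer than $n$ digits with $\be_0$. The first lemma shows that this only introduces a factor without zeros. This is why no assumption on the orbit of $1$ is needed.

\begin{lemma}\label{compare}
Fix $0<R<1$. If $|\be-\be_0|\leq\de$, there is a function $U$, analytic in the unit disk and with real Taylor coefficients, such that
\begin{equation}\label{U}
C^{-1}\leq|U(z)|\leq C,\qquad|f_\be(z)-U(z)f_{\be_0}(z)|\leq C\ell|z|^n\qquad(|z|\leq R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\be'\leq\be''$ be the two numbers $\be$ and $\be_0$. Let $\ga_1<\dots<\ga_d$ be the points of $S_n$ in $(\be',\be'']$, and put $\ga_0=\be'$ and $p_i=L(\ga_i)$ for $i\geq1$. The cylinders $[\ga_i,\ga_{i+1})$, $1\leq i<d$, have length at most $\de$, so none is full. By Lemma \ref{cyl} (4), $n\geq p_1>\dots>p_d\geq1$. In particular $d\leq n$.

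By Lemma \ref{cyl} (1) and (2), each of the series
\[
f_{\ga_i}-(1-z^{p_i})f_{\ga_{i-1}}\quad(1\leq i\leq d),\qquad f_{\be''}-f_{\ga_d}
\]
is divisible by $z^{n+1}$. Their coefficients are uniformly bounded, so each is $O(|z|^n)$ on $|z|\leq R$. Since the $p_i$ are distinct, every subproduct of $\Pi(z)=\prod_{i=1}^d(1-z^{p_i})$ has modulus between $\prod_{p\geq1}(1-R^p)$ and $\prod_{p\geq1}(1+R^p)$ on this disk. Telescoping gives $|f_{\be''}-\Pi f_{\be'}|\leq C(n+1)|z|^n$. We take $U=\Pi$ if $\be\geq\be_0$, and $U=1/\Pi$ otherwise.
\end{proof}

The second lemma supplies the parameters used for the lower bounds. Fix $b\in(1,\be_0)$ and a positive integer $q$ with $b^{-1}/(1-b^{-q})<1$. Call a polynomial \emph{sparse} if it has the form $V(z)=\sum_{t\in T}z^t$, where $T$ is a finite, possibly empty, set of positive integers any two of which differ by at least $q$.

\begin{lemma}\label{test}
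Let $J$ be $J^+$ or $J^-$. There is $\ga\in J$ such that for every sparse $V$ there is $\be_V\in J$ with
\[
f_{\be_V}(z)=f_\ga(z)-z^NV(z).
\]
\end{lemma}

\begin{proof}
By the choice of $N$, the interval $J$ contains $N$ consecutive cylinders of order $N$. By Lemma \ref{cyl} (4), one of them, say $[\ga,\ga')$, is full. On it $x_N$ is continuous, vanishes at $\ga$ and tends to $1$ at $\ga'$. For $\be\geq b$ and $i\geq0$ we have
\begin{equation}\label{tails}
0\leq\sum_{t\in T,\ t>i}\be^{i-t}\leq\frac{b^{-1}}{1-b^{-q}}<1.
\end{equation}
By the case $i=0$ and the intermediate value theorem, there is $\be_V\in[\ga,\ga')$ with $x_N(\be_V)=V(1/\be_V)$. By induction, $x_{N+i}(\be_V)$ equals the sum in \eqref{tails} with $\be=\be_V$, and for $i\geq1$ the digit $a_{N+i}(\be_V)$ is the coefficient of $z^i$ in $V$. The first $N$ digits of $\be_V$ are those of $\ga$, and all later digits of $\ga$ vanish.
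\end{proof}

Since $N\geq n$, the function $U$ which Lemma \ref{compare} gives for $\ga$ satisfies \eqref{U} for every $\be_V$, with a larger $C$. \emph{For the parameters $\be_V$ we always use this common $U$.}

For the next two lemmas, let $z_0$ be a non-trivial zero of $f_{\be_0}$ of order $k$, and put
\[
\rho=|z_0|,\qquad\al=\frac{\log(1/\rho)}{\log\be_0}\in(0,1),\qquad c_0=\frac{f_{\be_0}^{(k)}(z_0)}{k!}.
\]
By \eqref{nN}, $\rho^n\asymp\de^\al$ and $\rho^N\asymp(\de/\ell)^\al$. Fix $R\in(\rho,1)$ and a small closed disk $D\subset\{|z|<R\}$ centered at $z_0$ which contains no other zero of $f_{\be_0}$.

\begin{lemma}\label{split}
Let $\be$ and $U$ satisfy \eqref{U}, and put $X=-f_\be(z_0)/(c_0z_0^kU(z_0))$.

(1) We have $|X|\leq C\ell\de^\al$. The function $f_\be$ has exactly $k$ zeros in $D$, and they satisfy $|z-z_0|\leq C(\ell\de^\al)^{1/k}$.

(2) If $|X|\geq\de^\al/\ell$, these zeros are
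\[
z_0\bigl(1+\xi+O(|\xi|\de^{\al/(2k)})\bigr),
\]
where $\xi$ runs through the $k$th roots of $X$.
\end{lemma}

\begin{proof}
Put $E=f_\be/U-f_{\be_0}$. On $D$ we have $|E|\leq C\ell R^n$, which is bounded by a positive power of $\de$. By Rouch\'e's theorem $f_\be$ has $k$ zeros in $D$. Since $|f_{\be_0}(z)|\geq c|z-z_0|^k$ on $D$, they lie in $|z-z_0|<1/\ell$. On $|z-z_0|\leq2/\ell$ we have $|z|^n\leq C\rho^n$. With Cauchy's estimate this gives
\begin{equation}\label{E}
|E(z)|\leq C\ell\de^\al,\qquad|E'(z)|\leq C\ell^2\de^\al\qquad(|z-z_0|\leq1/\ell).
\end{equation}
The first inequality proves (1).

Let $z=z_0(1+\zeta)$ with $|\zeta|\leq2|X|^{1/k}$. By Taylor's formula, \eqref{E} and the bound on $X$,
\[
\frac{f_\be(z)}{c_0z_0^kU(z)}=\zeta^k-X+O\bigl(|\zeta|^{k+1}+\ell^2\de^\al|\zeta|\bigr)=\zeta^k-X+O(\ell^3\de^{\al+\al/k}).
\]
Suppose that $|X|\geq\de^\al/\ell$. The $k$ disks $|\zeta-\xi|\leq|\xi|\de^{\al/(2k)}$ are disjoint, and on their boundaries $|\zeta^k-X|\geq\de^{\al+\al/(2k)}/(2\ell)$. This exceeds the error term, so (2) follows from Rouch\'e's theorem.
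\end{proof}

For $\be=\be_V$ we write $X(V)$ for $X$. By Lemma \ref{test},
\begin{equation}\label{X}
X(V)=X(0)+Y\,V(z_0),\qquad Y=\frac{z_0^{N-k}}{c_0U(z_0)},\qquad|Y|\asymp\rho^N.
\end{equation}
If $z_0$ is real, so are $X(V)$ and $Y$. Since $\al<1$, any bound $|X|\geq c\rho^N$ implies the hypothesis of Lemma \ref{split} (2) for small $\de$.

The last lemma describes the mean radial displacement of the zeros. Let $\Lambda(V)$ be the average of $\log(|z|/\rho)$ over the $k$ zeros of $f_{\be_V}$ in $D$.

\begin{lemma}\label{mean}
Suppose that $k\leq2$. Define a linear functional on real polynomials by
\[
\cR(V)=\frac1k\re\Res_{z=z_0}\frac{z^{N-1}V(z)}{U(z)f_{\be_0}(z)}.
\]

(1) For sparse $V$ we have $\Lambda(V)=\Lambda(0)+\cR(V)+o(\rho^N)$ as $\de\to0$.

(2) For each fixed $t\geq1$ we have $\max\{|\cR(z^t)|,|\cR(z^{t+1})|\}\geq c\rho^N$.
\end{lemma}

\begin{proof}
(1) Let $\Gamma$ be the circle $|z-z_0|=1/\ell$, and write $f_{\be_V}/(Uf_{\be_0})=1+E_V$. By \eqref{E}, $E_V=O(\ell^{k+1}\de^\al)$ on $\Gamma$. The only zero of $Uf_{\be_0}$ inside $\Gamma$ is $z_0$, where $\log(z/z_0)$ vanishes. So the residue theorem and integration by parts give
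\begin{align*}
\sum_{z\in D,\ f_{\be_V}(z)=0}\log\frac z{z_0}
&=\frac1{2\pi i}\oint_\Gamma\log\frac z{z_0}\;d\log(1+E_V)
=-\frac1{2\pi i}\oint_\Gamma\log(1+E_V)\frac{dz}z\\
&=-\frac1{2\pi i}\oint_\Gamma E_V\frac{dz}z+O(\ell^{2k+2}\de^{2\al}).
\end{align*}
We subtract the same identity for $V=0$, use $E_V-E_0=-z^NV/(Uf_{\be_0})$, and take real parts. The error is $o(\rho^N)$.

(2) By \eqref{U} and Cauchy's estimate, $U'(z_0)/U(z_0)=O(1)$. Computing the residue at a pole of order $k\leq2$, we find for fixed $t$ that
\[
\Res_{z=z_0}\frac{z^{N-1+t}}{U(z)f_{\be_0}(z)}=N^{k-1}Yz_0^t\,\bigl(1+O(1/N)\bigr).
\]
It therefore suffices to show that $\max\{|\re(Yz_0^t)|,|\re(Yz_0^{t+1})|\}\geq c|Y|$. If $z_0$ is real, this holds because $Y$ is real. Otherwise it holds because $z_0^t$ and $z_0^{t+1}$ are linearly independent over $\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main eig}]
Put $z(\be)=1/(\be\la(\be))$ and $z_0=z(\be_0)$. For small $\de$ and $\be\in J^\pm$, the point $z(\be)$ is one of the $k$ zeros of $f_\be$ in $D$. Lemma \ref{split} (1) gives $\omega^\pm(z,\de)\leq C(\ell\de^\al)^{1/k}$.

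By \eqref{X}, $|X(V)|\geq c\rho^N$ for at least one of the two polynomials $V=0$ and $V=z$. For this $V$, Lemma \ref{split} (2) shows that \emph{every} zero of $f_{\be_V}$ in $D$ is at distance at least $c\rho^{N/k}$ from $z_0$. Hence $\omega^\pm(z,\de)\geq c(\de/\ell)^{\al/k}$.

Finally, $\la(\be)=1/(\be_0z(\be))+O(\de)$, and $\de=o((\de/\ell)^{\al/k})$. So both bounds pass from $z$ to $\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main M}]
Fix $J\in\{J^+,J^-\}$ and put
\[
\Omega=\sup_{\be\in J}\Bigl|\log\frac{m(\be)}{m(\be_0)}\Bigr|.
\]
We have $1/\be\leq M(\be)\leq1$ and $\log M(\be)=-\log m(\be)-\log\be$. Each bound in the theorem is of larger order than $\de$. It is therefore enough to prove the bounds with $\Omega$ in place of $\omega^\pm(M,\de)$.

(1) Let $\rho=m(\be_0)$, and let $z_1,\dots,z_s$ be the distinct zeros of $f_{\be_0}$ of modulus $\rho$. Choose $R\in(\rho,1)$ so that $f_{\be_0}$ has no zero with $\rho<|z|\leq R$. We apply the preceding lemmas to each $z_j$, with disjoint disks, and denote the corresponding objects by $D_j$, $X_j$, $\Lambda_j$ and $\cR_j$. By \eqref{U} and Rouch\'e's theorem, for $\be\in J$ the zeros of $f_\be$ in $|z|\leq R$ are $1/\be$ and the zeros in the disks $D_j$. Thus
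\begin{equation}\label{min}
\log\frac{m(\be)}\rho=\min_{1\leq j\leq s}\mu_j(\be),\qquad\mu_j(\be):=\min_{z\in D_j,\ f_\be(z)=0}\log\frac{|z|}\rho.
\end{equation}
Lemma \ref{split} (1) now gives the upper bound $\Omega\leq C(\ell\de^\al)^{1/\kappa}$. For the lower bounds we distinguish three cases.

\emph{Case 1: $\kappa\geq3$.} Let $z_j$ have order $\kappa$, and choose $V\in\{0,z\}$ with $|X_j(V)|\geq c\rho^N$. Some $\kappa$th root $\xi$ of $X_j(V)$ has $\re\xi\leq-|\xi|/2$. By Lemma \ref{split} (2), $\mu_j(\be_V)\leq-c\rho^{N/\kappa}$. Hence $\Omega\geq c(\de/\ell)^{\al/\kappa}$.

\emph{Case 2: $\kappa=2$ and some double zero $z_j$ is not real.} The numbers $z_j$ and $z_j^2$ are linearly independent over $\R$. By \eqref{X}, there is $V\in\{0,z,z^2\}$ with $|\im X_j(V)|\geq c\rho^N$. The square roots $\pm\xi$ of $X_j(V)$ satisfy
\[
|\re\xi|\geq\frac{|\im X_j(V)|}{2|X_j(V)|^{1/2}}\geq c\,\ell^{-\al-1/2}\de^{\al/2},\qquad|\xi|\leq C\ell^{1/2}\de^{\al/2}.
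\]
Lemma \ref{split} (2), applied to the root with negative real part, gives $\mu_j(\be_V)\leq-c\,\ell^{-2}\de^{\al/2}$. Hence $\Omega\geq c\,\ell^{-2}\de^{\al/2}$.

\emph{Case 3: every $z_j$ is simple, except possibly for a double zero at $-\rho$.} This is the only remaining case, since non-trivial zeros are not positive. We show that $\Omega\geq c\rho^N$.

We reserve a separate block of digits for each zero, and one extra block. Put $t_i=1+i(q+1)$, and let $\cV$ be the finite set of sparse polynomials
\[
V=V_0+V_1+\dots+V_s,\qquad V_i\in\{0,z^{t_i},z^{t_i+1}\}.
\]
By \eqref{min},
\begin{equation}\label{floor}
\Lambda_j(V)\geq\mu_j(\be_V)\geq-\Omega\qquad(V\in\cV,\ 1\leq j\leq s).
\end{equation}
For $1\leq j\leq s$, let $V_j^+$ and $V_j^-$ be choices of $V_j$ which respectively maximize and minimize $\cR_j(V_j)$. By Lemma \ref{mean} (2), $\cR_j(V_j^+)-\cR_j(V_j^-)\geq c\rho^N$. If there is no double zero, put $V_0^+=0$. If there is one, label it $z_1$, and let $V_0^+\in\{0,z\}$ be the choice for which the real number $X_1(V_0)$ is smaller. Set
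\[
V^+=V_0^++V_1^++\dots+V_s^+.
\]
For each $j$ we compare $V^+$ with $V^+-V_j^++V_j^-\in\cV$. Lemma \ref{mean} (1) and \eqref{floor} give
\begin{equation}\label{push}
\Lambda_j(V^+)\geq c\rho^N-\Omega\qquad(1\leq j\leq s).
\end{equation}
If $z_j$ is simple, then $\mu_j(\be_{V^+})=\Lambda_j(V^+)$.

Suppose that $z_1$ is double. Let $V'$ be obtained from $V^+$ by making the other choice of $V_0$ in $\{0,z\}$. By \eqref{X}, $X_1(V')-X_1(V^+)\geq2c_1\rho^N$ for a constant $c_1>0$. If $X_1(V')\geq c_1\rho^N$, then Lemma \ref{split} (2) gives $\mu_1(\be_{V'})\leq-c\rho^{N/2}$, which is more than we need. Otherwise $X_1(V^+)\leq-c_1\rho^N$. Then Lemma \ref{split} (2) shows that the two zeros of $f_{\be_{V^+}}$ in $D_1$ are not real. They are therefore complex conjugates, and again $\mu_1(\be_{V^+})=\Lambda_1(V^+)$.

We may thus assume that $\mu_j(\be_{V^+})=\Lambda_j(V^+)$ for all $j$. By \eqref{min} and \eqref{push},
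\[
\Omega\geq\min_j\Lambda_j(V^+)\geq c\rho^N-\Omega.
\]
This gives $\Omega\geq c\rho^N/2$, where $\rho^N\asymp(\de/\ell)^\al$. The three cases together prove all the lower bounds in (1).

(2) Take $1<b<\be_0<B$ and apply Corollary \ref{cover} with $\eta=\frac12\log b$ and with index $i=\lceil4\ell/\log b\rceil$. The set $Z_i$ is covered by intervals of total length at most $b^{1-i/2}\leq b\de^2<\de$. So there is $\be\in J$ with
\[
H_\be(r)>\tfrac12\log i-K,\qquad r=1-1/i.
\]
Let $\nu$ be the number of zeros of $f_\be$ in $|z|<r$, and put $r'=1-1/(2i)$. By \eqref{jensen} and \eqref{upper},
\[
\frac\nu{2i}\leq\nu\log\frac{r'}r\leq H_\be(r')-H_\be(r)\leq K+\log B+\tfrac12\log2,
\]
so $\nu\leq Ci$. Using \eqref{jensen} once more, we get
\[
\tfrac12\log i-K<H_\be(r)\leq\log\be+\nu\log\frac1{m(\be)}.
\]
Hence $\log(1/m(\be))\geq c(\log i)/i$. Since $m(\be_0)=1$ and $i\asymp\ell$, we conclude that $\Omega\geq c(\log\ell)/\ell$.

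Finally, let $\be_0$ be an integer. If $\be\geq\be_0$, then $x_j(\be)=\be^{j-1}(\be-\be_0)$ for $j\geq1$ as long as the right side is less than $1$. If $\be<\be_0$, then $1-x_j(\be)=(\be_0-\be)(1+\be+\dots+\be^{j-1})$ under the same proviso. So there is an integer $i\asymp\ell$ such that the first $i$ digits of each $\be\in J$ are either $\be_0,0,\dots,0$ or $\be_0-1,\dots,\be_0-1$. Accordingly, $f_\be$ differs from $1-\be_0z$ or from $(1-\be_0z)/(1-z)$ by at most $\be_0|z|^i/(1-|z|)$. On the circle $|z|=1-2(\log i)/i$ this error tends to $0$, while both comparison functions stay away from $0$. By Rouch\'e's theorem, $1/\be$ is the only zero of $f_\be$ inside this circle. Therefore $\Omega\leq C(\log\ell)/\ell$.
\end{proof}

\section{Appendix}

For the set $\cE$ itself, the covering behind Theorem \ref{main box} can be made much more economical. The proof uses Maurey's sampling argument (see \cite{Pi}). It also uses multiplication by $1-\be z$ to remove exponential growth, a device going back to Pisot \cite{Pis}.

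\begin{theorem}
For $1<b<B$ there is $C>0$ such that for all small $\de$ the set $\cE\cap[b,B]$ is covered by at most $\exp\bigl(C(\log\log(1/\de))^4\bigr)$ intervals of length $\de$.
\end{theorem}

\begin{proof}
By \eqref{expand}, it suffices to show that the first $n$ digits of $\be\in\cE\cap[b,B]$ form at most $\exp(C(\log n)^4)$ different words when $n$ is large.

Let $r=1-1/n$. By \eqref{f}, for $\be\in\cE$ we can write $f_\be(z)=(1-\be z)e^{u(z)}$ in the unit disk, where $u(z)=\sum_{j\geq1}u_jz^j$ and $\re u\leq\log n$ on $|z|=r$. Thus
\[
d\mu=\Bigl(1-\frac{\re u(re^{i\theta})}{\log n}\Bigr)d\sigma
\]
is a probability measure, and $\widehat\mu(j)=-u_jr^j/(2\log n)$ for $j\geq1$.

Put $\vep=(40(1+B)^2\log n)^{-1}$ and $s=\lceil4\vep^{-2}\log(5n)\rceil$. Choose $\theta_1,\dots,\theta_s$ independently with law $\mu$. By Hoeffding's inequality, for each $j$ the average $s^{-1}\sum_{p=1}^se^{-ij\theta_p}$ differs from $\widehat\mu(j)$ by more than $\vep$ with probability at most $4e^{-s\vep^2/4}<1/n$. So some choice has error at most $\vep$ for all $1\leq j\leq n$. Round each $\theta_p$ to the nearest multiple of $2\pi/n^2$. For large $n$ the errors are then at most $2\vep$. We label $\be$ by the rounded $s$-tuple and by $a_1(\be)$. The number of labels is at most $Bn^{2s}\leq\exp(C(\log n)^4)$.

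Let $\be$ and $\tilde\be$ have the same label, and let $u$ and $\tilde u$ be the corresponding functions. Since $r^n\geq1/4$,
\[
|u_j-\tilde u_j|\leq32\vep\log n<(1+B)^{-2}\qquad(1\leq j\leq n).
\]
Suppose that their digits first differ at a position $j$ with $2\leq j\leq n$. With $Q(z)=(1-\be z)(1-\tilde\be z)$ we have
\[
Q\cdot\Bigl(\frac{f_\be'}{f_\be}-\frac{f_{\tilde\be}'}{f_{\tilde\be}}\Bigr)=\tilde\be-\be+Q\cdot(u-\tilde u)'.
\]
The coefficient of $z^{j-1}$ on the left has modulus $j|a_j(\be)-a_j(\tilde\be)|\geq j$. The one on the right has modulus less than $j$, since the moduli of the coefficients of $Q$ sum to at most $(1+B)^2$. This contradiction shows that the label determines the first $n$ digits.
\end{proof}

\begin{remark}
All the elements of $\cE$ found in \cite{Fl-La-Po} are Pisot or Salem numbers. Our arguments do not decide whether this holds for every element, or even whether $\cE$ is countable.
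\end{remark}

\end{document}
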